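\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist[itemize]{noitemsep,label=$-$}
\setlist[enumerate]{noitemsep,label=\itshape(\arabic*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\herdisc}{\mathrm{herdisc}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vlb}{\mathrm{vlb}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nearly Tight Duality for One-Sided Discrepancy\\ and Proportional Group Fair Division}
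\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how much can be gained from one-sided constraints in discrepancy. For every $n\times m$ matrix, the hereditary one-sided discrepancy equals, up to a factor $O(\log m\sqrt{\log n})$, the largest weighted two-sided discrepancy over weightings under which the rows cancel. We give a polynomial-time algorithm that rounds any fractional point within a factor $O(\log m)$ of the hereditary one-sided discrepancy, and we show that this quantity is itself NP-hard to approximate within a polynomial factor. The rounding theorem holds for all convex sets. Results of this kind were previously known for symmetric ones.

For proportional division among $k$ groups, we give a formula that determines the worst-case error, up to polylogarithmic factors, for arbitrary convex domains of valuations. The $\tilde\Theta(\sqrt{n/k})$ bound of \citet{SSCK} concerns the case in which every domain is a cube.
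\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Fair division}
Suppose that $m$ indivisible goods are to be divided among $k\ge2$ groups of $n_1,\ldots,n_k$ agents, and put $n=\sum_i n_i$. All members of a group enjoy its bundle, but they may value the bundle differently. The valuations in group $i$ are the rows $A^i_j$ of a matrix $A^i\in[0,1]^{n_i\times m}$. We would like every agent to receive nearly a $1/k$ share of her total value.

\begin{definition}
The {\em error} $\disc^k_>(A^1,\ldots,A^k)$ is the least $c\ge0$ for which there are $v_1,\ldots,v_k\in\{0,1\}^m$ with $\sum_iv_i=\one$ and
$$\ip{A^i_j}{v_i}\ge\ip{A^i_j}{\one/k}-c\qquad\text{for all } i,j.$$
\end{definition}

The largest error over all valuations agrees, up to a constant factor, with the least $c$ for which proportionality up to $c$ goods can be guaranteed \citep{MM,SSCK}. If deviations in both directions are penalized, the worst case is $\Theta(\sqrt{\max_in_i})$ \citep{MM}. Shekhovtsov, Sokolov, Cherniavskii and Kupavskii showed that the one-sided problem can be much easier.

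\begin{theorem}[\citealp{SSCK}]\label{thm:ssck}
The maximum of $\disc^k_>(A^1,\ldots,A^k)$ over all $m$ and all valuations is $\Omega(\sqrt{n/k})$ and $O\big(\sqrt{n/k}\,(1+\log^{3/4}(k\max_in_i/n))\big)$.
\end{theorem}

Their motivation was a challenge that they attribute to Manurangsi: find a method that takes advantage of one-sided constraints. Their answer is {\em gifting}, in which a few goods are handed out before the rest are balanced. Theorem~\ref{thm:ssck} shows that gifting is nearly optimal in the worst case over all valuations. It does not say what can be achieved on a given instance, or for valuations with some structure. We address both questions. Write $A|_S$ for the restriction of a matrix to a set $S$ of columns.

\begin{theorem}\label{thm:two}
There is a randomized polynomial-time algorithm that, given the valuations of two groups, finds with probability at least $1/2$ a partition with error at most
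$$O(\log 2m)\cdot\max_{S\subseteq[m]}\disc^2_>(A^1|_S,A^2|_S).$$
\end{theorem}

For an arbitrary number of groups, we describe the structure of the valuations by the set of columns that may occur. For $p\in\R^n_{\ge0}$ and a matrix $B\in\R^{n\times m}$, the {\em weighted two-sided discrepancy} is
$$\disc_p(B)=\min_{\chi\in\{-1,1\}^m}\sum_jp_j|\ip{B_j}{\chi}|.$$
We call the entries of $p^\top B$ the {\em prices} of the columns.

\begin{definition}
A {\em domain} for group $i$ is a convex set $\cC_i\subseteq[0,1]^{n_i}$ containing $0$ and $\one$. Let $\disc^k_>(\cC_1,\ldots,\cC_k)$ be the supremum of the error over all instances in which the columns of each $A^i$ lie in $\cC_i$. The {\em profile} of $\cC_i$ is the function
$$D_i(W)=\sup\{\disc_p(B):\ B\text{ has columns in }\cC_i,\ p\ge0,\ \|p\|_1=W,\ p^\top B\le\one\},\qquad W\ge1.$$
\end{definition}

A profile involves only one group, two colors and two-sided constraints. Nevertheless, the profiles determine the error.

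\begin{theorem}\label{thm:domains}
For any domains $\cC_1,\ldots,\cC_k$, put
$$c^*=\sup_{W_1,\ldots,W_k\ge1}\frac{D_1(W_1)+\ldots+D_k(W_k)}{W_1+\ldots+W_k}.$$
Then
$$\Omega\left(\frac{c^*}{\log^{3/2}n}\right)\le\disc^k_>(\cC_1,\ldots,\cC_k)\le O(c^*\log^2n).$$
\end{theorem}

The upper bound is attained by gifting followed by two-sided rounding. So this strategy is optimal, up to polylogarithmic factors, on every domain. If all groups have the same profile $D$, then $c^*=\sup_WD(W)/W$. If one group has profile $D$ and the other $k-1$ are single agents, then $c^*=\sup_W(D(W)+k-1)/(W+k-1)$.

If $\cC_i$ spans a space of dimension $r_i$, then $D_i(W)\le\sqrt{r_iW}$ (Lemma~\ref{lem:rank}), and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rank}
c^*\le\sqrt{(r_1+\ldots+r_k)/k}.
\end{equation}
Taking $r_i=n_i$ recovers the upper bound of Theorem~\ref{thm:ssck}, although with a larger polylogarithmic factor.

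\paragraph{Our contributions}
\begin{itemize}
\item We prove an approximate min--max theorem for the hereditary one-sided discrepancy of an arbitrary matrix.
\item We give a rounding algorithm that is within $O(\log m)$ of the hereditary optimum, for errors measured by an arbitrary convex set.
\item We show that the hereditary optimum is NP-hard to approximate within a polynomial factor, in contrast with the two-sided case.
\item We determine the error of proportional group division on all convex domains, up to polylogarithmic factors.
\end{itemize}

\subsection{Discrepancy}
Hereditary two-sided discrepancy is well understood. \citet{Bansal} finds colorings within a logarithmic factor of it. \citet*{MNT} approximate its value, within a polylogarithmic factor, by the efficiently computable $\gamma_2$ norm. We study its one-sided counterpart.

\begin{definition}
For $A\in\R^{n\times m}$, let $\herdisc_>(A)$ be the least $c\ge0$ such that every nonempty $S\subseteq[m]$ has a coloring $\chi\in\{-1,1\}^S$ with $A|_S\,\chi\ge-c\one$.
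\end{definition}

Stacking $A$ on $-A$ gives the usual hereditary discrepancy. Stacking $A^1$ on $-A^2$ gives twice the maximum in Theorem~\ref{thm:two}.

One-sided discrepancy can be far smaller than two-sided discrepancy. For example, it is zero for every nonnegative matrix. There is one evident situation in which little is gained. Suppose that a convex combination of the rows vanishes on $S$. Then every surplus is paid for by a deficit, and a bound on the deficits also bounds the average surplus.

\begin{definition}
A probability vector $p\in\R^n$ is {\em balanced on} $S$ if $p^\top A|_S=0$. Let $\bal(A)$ be the maximum of $\disc_p(A|_S)$ over all nonempty $S$ and all $p$ balanced on $S$. If there is no such pair, put $\bal(A)=0$.
\end{definition}

For two groups, a balanced $p$ is a weighting of the agents under which both groups put the same prices on the goods in $S$. Our main result says that such weightings are essentially the only obstruction. A {\em rounding} of $x\in[0,1]^m$ is a vector $z\in\{0,1\}^m$ that agrees with $x$ wherever $x$ is integral.

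\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds.
\begin{enumerate}
\item For every $A\in\R^{n\times m}$,
$$\tfrac12\,\bal(A)\le\herdisc_>(A)\le C\log(2m)\sqrt{\log(2n)}\cdot\bal(A).$$
\item There is a randomized polynomial-time algorithm that, given rational $A$ and $x\in[0,1]^m$, finds with probability at least $1/2$ a rounding $z$ of $x$ with
$$Az\ge Ax-C\log(2m)\,\herdisc_>(A)\cdot\one.$$
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:two} is part (2) with $x=\one/2$. The factor $\sqrt{\log n}$ cannot be avoided. Indeed, if the rows of $A$ are all $2^m$ sign vectors, then $\herdisc_>(A)=m$, while a random coloring shows that $\bal(A)\le\sqrt m$.

One might expect these results to come with an efficiently computable analogue of $\gamma_2$. No such analogue exists unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates $\herdisc_>(A)$ within a factor $(n+m)^{1/50}$. This holds even for matrices that come from two groups, the second of which is a single agent who values every good at $1$.
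\end{theorem}

\paragraph{Our techniques.}
The algorithm repeatedly maximizes a random linear function over the allowed moves, as in \citet{ES}. Their analysis of this step uses \v{S}id\'ak's lemma, which needs symmetry. We use a counting argument instead. If many objectives had their optimum on a face of large dimension, then the Sauer--Shelah lemma would give a coordinate subspace in which all allowed moves are short. The hereditary assumption forbids this.

For the min--max theorem we take the John ellipsoid of the polytope of allowed moves. Its center plays the role of a gift, and its contact points give a balanced weighting.

The upper bound in Theorem~\ref{thm:domains} follows the two-stage plan of \citet{SSCK}, but the gifts are chosen by a minimax argument. For the lower bound, we superimpose hard instances of the individual groups so that all groups put the same price on every good.

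\paragraph{Organization.}
Section~\ref{sec:convex} states the rounding theorems for convex sets, and Section~\ref{sec:round} proves them. Section~\ref{sec:main} derives Theorem~\ref{thm:main}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two bounds in Theorem~\ref{thm:domains}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\subsection{Rounding into convex sets}\label{sec:convex}
Let $K\subseteq\R^m$ be a closed convex set containing $0$. It need not be symmetric or bounded. For $T\subseteq[m]$, let $K_T$ be the set of vectors in $K$ that are supported on $T$. We regard $K_T$ as a subset of $\R^T$.

\begin{definition}
The set $K$ is {\em wide} if for every nonempty $T$ there is $u\in K_T$ with $\|u\|_1\ge|T|$. Put
\begin{align*}
\rho(K)&=\inf\{t>0:\ tK\text{ is wide}\},\\
\vlb(K)&=\max_{T\ne\varnothing}\vol(K_T)^{-1/|T|},\\
\herdisc(K)&=\inf\{t>0:\ tK_T\cap\{-1,1\}^T\ne\varnothing\text{ for all }T\ne\varnothing\}.
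\end{align*}
\end{definition}

Wideness is a purely fractional condition. The vector $u$ may even be concentrated on one coordinate.

\begin{theorem}\label{thm:convex}
Let $K\subseteq\R^m$ be closed and convex, with $0\in K$.
\begin{enumerate}
\item If $K$ is wide, then every $x\in[0,1]^m$ has a rounding $z$ with $z-x\in400\ln(2m)K$. If $x$ is rational and $K$ is given by rational inequalities, then $z$ can be found in expected polynomial time.
\item We have $\ \rho(K)/(2e)\le\vlb(K)\le\herdisc(K)\le800\ln(2m)\,\rho(K)$.
\end{enumerate}
\end{theorem}

Thus the volume lower bound is tight up to $O(\log m)$ for all convex sets. For symmetric convex bodies this is a theorem of \citet*{DNTT}. The logarithm in the last inequality is necessary, as we check in Section~\ref{sec:round}.

There is also a version for $k$ groups. A {\em fractional allocation} is a matrix $x\in[0,1]^{k\times m}$ whose columns sum to $1$. A rounding of $x$ is an integral allocation $z$ that vanishes wherever $x$ does.

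\begin{theorem}\label{thm:kgroups}
Let $K\subseteq\R^{k\times m}$ be closed and convex, with $0\in K$. Suppose that every fractional allocation with entries in $\{0,\frac12,1\}$ has a rounding that differs from it by an element of $K$. Then every fractional allocation $x$ has a rounding $z$ with $z-x\in O(\log km)K$. If $x$ is rational and $K$ is given by rational inequalities, then $z$ can be found in expected polynomial time.
\end{theorem}

The set $K$ may encode individual tolerances, chores, or envy between groups. For $k\ge3$, however, the hypothesis concerns goods shared by only two groups, and it can be much stronger than the existence of nearly proportional partitions. We do not prove an analogue of Theorem~\ref{thm:two} for equal shares among $k\ge3$ groups. For that problem our result is Theorem~\ref{thm:domains}.

\subsection{Related work}
\paragraph{Group fair division.}
\citet{MS} connected group fair division with the multicolor discrepancy of \citet{DS}. Stronger lower bounds were obtained by \citet{CLS}, \citet{MM} and \citet{Dupre}. These papers, like \citet{SSCK}, study the worst case over valuations in terms of the group sizes.

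\paragraph{Discrepancy.}
The partial coloring algorithms of \citet{Rothvoss} and \citet{ES} apply to symmetric bodies of Gaussian measure at least $e^{-\varepsilon m}$. Eldan and Singh also treat asymmetric bodies, but the point they find may leave the cube, so the step cannot be iterated. \citet*{DGLN} handle asymmetric bodies of Gaussian measure at least $1/2$ by recentering them. Neither result for asymmetric bodies is measured against the hereditary optimum. The recent proof of the Koml\'os conjecture \citep{GFL} gives a bound in terms of column norms, and we do not use it. See \citet{BN} for general background.

For lattices, \citet{RR} characterize the covering radius of an arbitrary convex body by volumes, up to a polylogarithmic factor. There the integer point is not confined to a cube. The link between shattering and coordinate sections that lie inside a cross-polytope is familiar in convex geometry; see \citet{RV}. Our hardness proof is related to the hardness of satisfying many linear equations at once \citep{AK}.

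\subsection{Notation}
The $j$-th row of $A$ is $A_j$, the $g$-th standard basis vector is $e_g$, and $\one_S$ is the indicator vector of $S$. Vector inequalities are coordinatewise. A vector in $\R^T$ is extended by zeros when needed. The letter $C$ denotes absolute constants, which may differ between occurrences.

\section{Proof of Theorems~\ref{thm:convex} and~\ref{thm:kgroups}}\label{sec:round}

A set $\Theta\subseteq\{-1,1\}^S$ {\em shatters} $T\subseteq S$ if its restrictions to $T$ include all $2^{|T|}$ patterns. If $\Theta$ shatters no set of size greater than $s$, then $|\Theta|\le\sum_{i\le s}\binom{|S|}{i}$ \citep{Sauer,Shelah}. The following lemma is one round of the algorithm.

\begin{lemma}\label{lem:step}
Let $d\ge1$ and $x\in[0,1]^d$, and let $L\subseteq\R^d$ be closed and convex, with $0\in L$. Suppose that for every $T$ with $|T|>d/20$ there is $u\in L_T$ with $\|u\|_1>d$. Choose $\theta\in\{-1,1\}^d$ uniformly, and let $y$ be any maximizer of
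$$\ip{\theta}{y}\qquad\text{subject to}\qquad y\in L,\quad x+y\in[0,1]^d.$$
Then, with probability at least $1/5$, more than $d/20$ coordinates of $x+y$ are integral.
\end{lemma}
\begin{proof}
The feasible set is compact and contains $0$. Let $S$ be the set of fractional coordinates of $x+y$, and take any $u\in L_S$. For small $\varepsilon>0$, the point $(1-\varepsilon)y+\varepsilon u$ is feasible. Indeed, it lies in $L$, the coordinates outside $S$ only move back towards $x$, and the coordinates in $S$ have room to move. Optimality of $y$ gives $\ip{\theta}{u}\le\ip{\theta}{y}\le d$. So the restriction of $\theta$ to $S$ belongs to
$$\Theta_S=\{\eta\in\{-1,1\}^S:\ \ip{\eta}{u}\le d\text{ for all }u\in L_S\}.$$

If $\Theta_S$ shatters $T$, then every $u\in L_T$ has $\|u\|_1\le d$, because some $\eta\in\Theta_S$ matches the signs of $u$. Hence $|T|\le d/20$. The Sauer--Shelah lemma and the entropy bound for binomial sums give
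$$|\Theta_S|\le\sum_{i\le d/20}\binom di\le2^{0.29d}.$$

Now count the vectors $\theta$ for which some maximizer has $|[d]\setminus S|\le d/20$. There are at most $2^{0.29d}$ choices of $S$, at most $2^{d/20}$ choices of $\theta$ outside $S$, and at most $2^{0.29d}$ choices of $\theta$ on $S$. So the probability of failure is at most $2^{-0.37d}<4/5$.
\end{proof}

We also need the rounding argument of \citet*{LSV}. We include it to show that it does not use symmetry.

\begin{lemma}\label{lem:lsv}
Let $K\subseteq\R^m$ be closed and convex, with $0\in K$. Suppose that $K_T$ meets $\{-1,1\}^T$ for every nonempty $T$. Then every $x\in[0,1]^m$ has a rounding $z$ with $z-x\in K$. Moreover, $\vol(K_T)\ge1$ for every nonempty $T$.
\end{lemma}
\begin{proof}
First let the coordinates of $x$ be multiples of $2^{-s}$. For $i=s,\ldots,1$, let $T$ be the set of coordinates that are currently odd multiples of $2^{-i}$, and add $2^{-i}\chi$ for some $\chi\in K_T\cap\{-1,1\}^T$. This produces a rounding, and the total change lies in $\sum_i2^{-i}K\subseteq K$. The general case follows because $K$ is closed.

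Consequently, the sets $(0,1)^T\cap(z-K_T)$ with $z\in\{0,1\}^T$ cover $(0,1)^T$. Their images under the maps $x\mapsto z-x$ are subsets of $K_T$ that lie in different open orthants. Hence $\vol(K_T)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
(1) Let $F$ be the set of fractional coordinates of the current point, and put $d=|F|$. Since $K$ is wide, the set $L=20K_F$ satisfies the hypothesis of Lemma~\ref{lem:step}. Sample $\theta$ until the lemma succeeds, and move by the resulting $y$. The number of fractional coordinates becomes less than $19d/20$. After at most $20\ln m+1\le20\ln(2m)$ rounds, the point is integral. Each move lies in $20K$, so their sum lies in $400\ln(2m)K$.

If $K$ is a rational polyhedron, each attempt is a linear program, and we take a basic optimal solution. The current point enters only the right-hand side of the constraints. So each round adds a fixed polynomial number of bits to its common denominator, and the expected running time is polynomial.

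(2) The set $\{u\in\R^d:\|u\|_1\le d\}$ has volume $(2d)^d/d!\le(2e)^d$. If $t>2e\,\vlb(K)$, then $\vol(tK_T)>(2e)^{|T|}$ for all $T$, so $tK$ is wide. This is the first inequality. The second is Lemma~\ref{lem:lsv} applied to $tK$ for $t>\herdisc(K)$. For the third, apply part (1) to $tK$ with $t>\rho(K)$ and $x=\one_T/2$, and take $\chi=2(z-x)$.
\end{proof}

To see that the logarithm is necessary, take three orderings of $[m]$. Let $K$ consist of the vectors whose prefix sums in all three orderings have absolute value at most $1$. The orderings can be chosen so that $\herdisc(K)=\Omega(\log m)$ \citep*{NNN}. On the other hand, given $T$, cut each ordering of $T$ into consecutive blocks of six and a shorter remainder. Require the sum over each full block to vanish. These are at most $|T|/2$ equations, so they have a solution $u\in[-1,1]^T$ with at least $|T|/2$ coordinates equal to $\pm1$. Its prefix sums are at most $5$ in absolute value. Hence $\rho(K)\le10$.

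\begin{proof}[Proof of Theorem~\ref{thm:kgroups}]
Let $k_g$ be the number of positive entries in column $g$ of the current allocation $x$. Let $N$ be the sum of $k_g$ over the columns with $k_g\ge2$. In each such column, form $\lfloor k_g/2\rfloor$ disjoint pairs of positive entries and keep the $P_g=\lceil\lfloor k_g/2\rfloor/2\rceil$ pairs of smallest mass. Each kept pair has mass at most $1/P_g$, and $P_g\ge k_g/5$. So the total number $d$ of kept pairs is at least $N/5$.

We move mass only within kept pairs. A pair $f=\{(i,g),(i',g)\}$ of mass $\mu_f$ is described by the coordinate $x_{ig}/\mu_f\in(0,1)$. Let $\Phi$ be the linear map that sends a change in these $d$ coordinates to the resulting change in $x$.

Given a set $T$ of kept pairs, select one pair of $T$ from each column in which $T$ has a pair. Consider an allocation that splits these goods equally within the selected pairs and is integral elsewhere. By hypothesis, it has a rounding with error in $K$. This gives $u\in\Phi^{-1}(K)$, supported on $T$, with $|u_f|=1/(2\mu_f)\ge P_g/2$ on every selected pair. Therefore $\|u\|_1\ge|T|/2$.

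It follows that Lemma~\ref{lem:step} applies to $L=\Phi^{-1}(40K)$. A successful round moves $x$ by an element of $40K$ and turns more than $d/20\ge N/100$ positive entries into zeros. After $O(\log km)$ rounds, the allocation is integral. If the variables of the linear programs are the masses moved, then $x$ enters the constraints only on the right-hand side, and the running time is bounded as before.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $K=\{y:Ay\ge-\one\}$, so that $\herdisc_>(A)=\herdisc(K)$. We use two classical facts.

The first is the theorem of \citet{John}. If the unit ball is the ellipsoid of maximal volume in a convex body in $\R^d$, then there are contact points $u_j$ and weights $\omega_j\ge0$ with
\begin{equation}\label{eq:john}
\sum_j\omega_ju_j=0,\qquad\sum_j\omega_ju_ju_j^\top=I,\qquad\sum_j\omega_j=d.
\end{equation}
The second is the Brascamp--Lieb inequality in the form used by \citet{Ball}. For unit vectors satisfying \eqref{eq:john} and integrable $f\ge0$, it states that $\int_{\R^d}\prod_jf(\ip{u_j}{\xi})^{\omega_j}\,d\xi\le(\int_\R f)^d$. Taking $f(s)=e^{-|s|}$ gives
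\begin{equation}\label{eq:ball}
\vol\Big\{\xi:\sum_j\omega_j|\ip{u_j}{\xi}|\le1\Big\}\le\frac{2^d}{d!}.
\end{equation}

\begin{lemma}\label{lem:john}
We have $\vlb(K)\le2e\sqrt{2\ln(2n)}\cdot\bal(A)$.
\end{lemma}
\begin{proof}
Fix a nonempty $T$, put $d=|T|$, and restrict all rows to $T$. The set $K_T$ contains a neighborhood of $0$. If it is unbounded, then its volume is infinite and there is nothing to prove. Otherwise, let its ellipsoid of maximal volume be $\{b+M\xi:\|\xi\|_2\le1\}$. Put $w_j=1+\ip{A_j}{b}>0$ and $u_j=M^\top A_j/w_j$. Then
$$K_T=b+MP,\qquad\text{where }P=\{\xi:\ip{u_j}{\xi}\ge-1\text{ for all }j\}.$$
All $u_j$ have length at most $1$, and the contact points of $P$ are the vectors $-u_j$ of length $1$. So \eqref{eq:john} holds for some weights $\omega_j$ supported on those indices.

Define $p_j=\omega_j/(dw_j)$. The first identity in \eqref{eq:john} gives $\sum_jp_jA_j=0$. Consequently,
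$$\sum_jp_j=\sum_jp_j\big(w_j-\ip{A_j}{b}\big)=\frac1d\sum_j\omega_j=1.$$
Thus $p$ is balanced on $T$, and hence on every subset of $T$. So the set
$$K'=\Big\{y\in\R^T:\sum_jp_j|\ip{A_j}{y}|\le1\Big\}=M\Big\{\xi:\sum_j\omega_j|\ip{u_j}{\xi}|\le d\Big\}$$
has $\herdisc(K')\le\bal(A)$. By Theorem~\ref{thm:convex}(2), $\vol(K')^{-1/d}\le\bal(A)$. By \eqref{eq:ball}, $\vol(K')\le(2e)^d|\det M|$. Together these give
\begin{equation}\label{eq:det}
|\det M|^{-1/d}\le2e\,\bal(A).
\end{equation}

Finally, put $\sigma=\sqrt{2\ln(2n)}$. A centered Gaussian vector with covariance $\sigma^{-2}I$ violates each constraint of $P$ with probability at most $1/(2n)$. Its density is at most $(\sigma^2/2\pi)^{d/2}$. Hence $\vol(P)\ge\frac12(2\pi/\sigma^2)^{d/2}\ge\sigma^{-d}$. With \eqref{eq:det}, this gives $\vol(K_T)^{-1/d}\le2e\sigma\,\bal(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $p$ be balanced on $S$, and let $\chi\in\{-1,1\}^S$ satisfy $A\chi\ge-c\one$. The numbers $\ip{A_j}{\chi}$ have $p$-mean zero, so their mean absolute value is twice the mean of their negative parts. It is therefore at most $2c$, which proves the left inequality. The right inequality follows from Lemma~\ref{lem:john} and Theorem~\ref{thm:convex}(2).

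(2) Put $K^t=\{y:Ay\ge-t\one\}$. The least $t\ge0$ for which $K^t$ is wide is
$$\rho(K)=\max_{T\ne\varnothing}\ \min_{\theta\in\{-1,1\}^T}\ \min\{t\ge0:\ u\in\R^T,\ Au\ge-t\one,\ \ip{\theta}{u}\ge|T|\}.$$
This is the value of one of these linear programs, so it has polynomial bit length. Also $\rho(K)\le\herdisc_>(A)$. Hence a polynomially long list, consisting of $0$ and powers of two, contains some $t\in[\rho(K),2\rho(K)]$.

For each $t$ in the list, run the algorithm of Theorem~\ref{thm:convex}(1) on $K^t$, and abandon the run if some round fails $C\log(2m)$ times. Return the best rounding found. With probability at least $1/2$, the run for the correct $t$ finishes, and its error is at most $800\ln(2m)\,\herdisc_>(A)$.
\end{proof}

\section{Upper Bound in Theorem~\ref{thm:domains}}\label{sec:upper}

We first bound the profiles. This proves \eqref{eq:rank} and shows that $c^*$ is finite. A single column $\one$ shows that $D_i(1)\ge1$, so $c^*\ge1$.

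\begin{lemma}\label{lem:rank}
If $\cC_i$ spans a space of dimension $r$, then $D_i(W)\le\sqrt{rW}$.
\end{lemma}
\begin{proof}
Let $B$ and $p$ be as in the definition of $D_i(W)$. A vertex of $\{y\in[-1,1]^m:By=0\}$ has at most $r$ coordinates other than $\pm1$. Round these independently and without bias to obtain $\chi$. Every column $g$ satisfies $\sum_jp_jB_{jg}^2\le1$, so $\E\sum_jp_j\ip{B_j}{\chi}^2\le r$. Now apply Cauchy--Schwarz.
\end{proof}

Let $\cJ$ be the set of positive definite matrices, indexed by the goods, whose diagonal entries are at most $1$. For a positive definite $J$, put
$$|a|_J=\sqrt{a^\top J^{-1}a}=\max\{\ip ay:y^\top Jy\le1\}.$$
This norm does not increase when $a$ and $J$ are restricted to a subset of the goods. It is also convex in $J$, because for $a\ne0$ the function $|a|_J^{-2}=\min\{y^\top Jy:\ip ay=1\}$ is positive and concave. For a real matrix $B$ and $p\ge0$, define
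$$\varphi_p(B)=\inf_{J\in\cJ}\sum_jp_j|B_j|_J,\qquad\|y\|_{B,p}=\sum_jp_j|\ip{B_j}{y}|,\qquad\vlb_p(B)=\vlb\{y:\|y\|_{B,p}\le1\}.$$

The norms $|\cdot|_J$ control two-sided rounding through the Gram--Schmidt walk.

\begin{theorem}[\citealp*{BDGL}]\label{thm:gs}
Let $u_1,\ldots,u_m$ have Euclidean norm at most $1$, and let $x\in[0,1]^m$. There is a random $z\in\{0,1\}^m$ such that, for every unit vector $l$ and every $s>0$,
$$\Pr\Big[\Big|\Big\langle l,\sum_g(z_g-x_g)u_g\Big\rangle\Big|>Cs\Big]\le2e^{-s^2}.$$
\end{theorem}

The next lemma is a weighted variant of the factorization bounds of \citet{MNT} and \citet{DNTT}. We prove it in Section~\ref{sec:factor}.

\begin{lemma}\label{lem:factor}
For every real matrix $B$ with at most $n$ rows and every $p\ge0$,
$$\disc_p(B)\le C\varphi_p(B),\qquad\varphi_p(B)\le C\log^{3/2}(2n)\,\vlb_p(B),\qquad\vlb_p(B)\le\max_S\disc_p(B|_S).$$
\end{lemma}

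We divide the goods that are not gifted along a binary tree, as do \citet{DS} and \citet{SSCK}.

\begin{lemma}\label{lem:tree}
There is $\lambda=O(\sqrt{\log n})$, $\lambda\ge1$, with the following property. For any valuations and any $J_1,\ldots,J_k\in\cJ$, there is a partition $v_1,\ldots,v_k$ such that
$$|\ip{A^i_j}{v_i-\one/k}|\le\lambda|A^i_j|_{J_i}\qquad\text{for all }i,j.$$
\end{lemma}
\begin{proof}
At a node of the tree, $\kappa\ge2$ groups hold a common set of goods. Split them into $\lfloor\kappa/2\rfloor$ and $\lceil\kappa/2\rceil$ groups. For each good $g$ at the node, let $u_g$ be the concatenation of the vectors $J_i^{1/2}e_g/\sqrt\kappa$ over these groups. It has norm at most $1$. For a row $a$ of group $i$, we have $\ip ay=\ip l{\sum_gy_gu_g}$, where $l$ equals $\sqrt\kappa J_i^{-1/2}a$ in block $i$ and zero elsewhere.

Apply Theorem~\ref{thm:gs} with $x_g=\lfloor\kappa/2\rfloor/\kappa$ and take a union bound over the agents. We obtain a split of the goods in which the value of each side, for every such row $a$, is within $C\sqrt{\kappa\log n}\,|a|_{J_i}$ of its proportional value. Each side has at least $\kappa/3$ groups. So the value per group changes by at most $3C\sqrt{(\log n)/\kappa}\,|a|_{J_i}$ in passing to a child. Along a path from the root, $\kappa$ is multiplied by at most $2/3$ at each step. The changes therefore sum to $O(\sqrt{\log n})|a|_{J_i}$.
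\end{proof}

The last ingredient selects gifts that pay for the error in Lemma~\ref{lem:tree}. We prove it in Section~\ref{sec:gift}.

\begin{lemma}\label{lem:gift}
Let $B$ have $m$ columns, at most $n$ rows, and entries in $[0,1]$. Let $c,G,\lambda>0$. Suppose that for all $p\ge0$ and all nonempty $S$,
\begin{equation}\label{eq:hyp}
\varphi_p(B|_S)\le c\|p\|_1+G\max_{g\in S}(p^\top B)_g.
\end{equation}
Then there are $J\in\cJ$ and $X\subseteq[m]$ with $|X|\le8\lambda G+2$ such that, for every $j$,
$$\lambda|B_j|_J\le\ip{B_j}{\one_X}+\lambda c+\lambda^2+1+\ln(4n).$$
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:domains}]
Put $G_i=c^*+\sup_{W\ge1}(D_i(W)-c^*W)$. Then $G_i\ge1$ and $D_i(W)\le c^*W+G_i$. By the definition of $c^*$, the $k$ suprema have a nonpositive sum. Hence
\begin{equation}\label{eq:budget}
G_1+\ldots+G_k\le kc^*.
\end{equation}

Let $\ell=C\log^{3/2}(2n)$ be the factor in Lemma~\ref{lem:factor}. Take a matrix $B$ with columns in $\cC_i$ and a vector $p\ge0$, and let $\pi$ be the largest price. If $\pi=0$, then $\varphi_p(B)=0$. Otherwise, the weighting $p/\pi$ has prices at most $1$ and total weight $W=\|p\|_1/\pi\ge1$. By Lemma~\ref{lem:factor},
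$$\varphi_p(B)\le\ell\pi D_i(W)\le\ell c^*\|p\|_1+\ell G_i\pi.$$
So \eqref{eq:hyp} holds, with $c=\ell c^*$ and $G=\ell G_i$, for every matrix with columns in $\cC_i$.

Let $\lambda$ be as in Lemma~\ref{lem:tree}. For $i=1,\ldots,k$, apply Lemma~\ref{lem:gift} to $A^i$ restricted to the goods that are still available. Give the resulting set $X_i$ to group $i$, and keep the matrix $J_i$. By \eqref{eq:budget}, at most $k(8\lambda\ell c^*+2)$ goods are gifted in total. Divide the remaining set $R$ by Lemma~\ref{lem:tree}, using the restrictions of the matrices $J_i$.

An agent of group $i$ with valuation $a$ receives at least
$$\ip a{\one_{X_i}}+\ip a{\one_R/k}-\lambda|a|_{J_i}\ \ge\ \ip a{\one/k}-(8\lambda\ell c^*+2)-\big(\lambda\ell c^*+\lambda^2+1+\ln(4n)\big).$$
Since $c^*\ge1$, the error is $O(c^*\log^2n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gift}}\label{sec:gift}
Put $L=\lceil4\lambda G\rceil$. We first find a fractional gift in the set $\mathcal X=\{x\in[0,1]^m:\|x\|_1\le L\}$.

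Fix a probability vector $p$. Let $Y$ be the set of the $L$ columns of highest price, or all columns if $m\le L$. Let $P=p^\top B\one_Y$ be their total price. Every other column has price at most $P/L$, so \eqref{eq:hyp} gives
$$\lambda\varphi_p(B|_{[m]\setminus Y})\le\lambda c+P/4.$$
On $Y$ we use the identity matrix. For every row $j$,
$$\lambda\|B_j|_Y\|_2\le\lambda\sqrt{\ip{B_j}{\one_Y}}\le\lambda^2+\ip{B_j}{\one_Y}/4.$$
Taking $J$ block diagonal and $x=\one_Y$, we conclude that
$$\inf_{J\in\cJ,\ x\in\mathcal X}\ \sum_jp_j\big(\lambda|B_j|_J-\ip{B_j}{x}/2\big)\le\lambda c+\lambda^2.$$
The sum is continuous and convex in $(J,x)$, and it is linear in $p$, which ranges over a compact simplex. By the minimax theorem \citep{Sion}, there is a single pair $(J,x)$ with
$$\lambda|B_j|_J\le\ip{B_j}{x}/2+\lambda c+\lambda^2+1\qquad\text{for all }j.$$

Put each good $g$ into $X$ independently with probability $x_g$. The variable $Z_j=\ip{B_j}{\one_X}$ satisfies $\E e^{-Z_j}\le\exp(-(1-1/e)\ip{B_j}{x})\le\exp(-\ip{B_j}{x}/2)$. So $Z_j<\ip{B_j}{x}/2-\ln(4n)$ has probability at most $1/(4n)$. Also $|X|>2L$ has probability at most $1/2$. Some $X$ avoids all these events, and it has the required properties. \qed

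\subsection{Proof of Lemma~\ref{lem:factor}}\label{sec:factor}
The first inequality follows from Theorem~\ref{thm:gs} with $u_g=J^{1/2}e_g$ and $x=\one/2$, which gives a random coloring with $\E|\ip{B_j}{\chi}|\le C|B_j|_J$. The third follows from Theorem~\ref{thm:convex}(2). We prove the second. We may assume that $\varphi=\varphi_p(B)$ is positive, and we discard the rows with $p_jB_j=0$.

\paragraph{Weights on the columns.}
For positive definite $J$, put $f(J)=\sum_jp_j|B_j|_J$. The convex set $\{\diag J:f(J)<\varphi\}$ is disjoint from $(-\infty,1)^m$. By separation, there is a probability vector $q$ such that $\ip q{\diag J}\ge1$ whenever $f(J)<\varphi$. Since $f(sJ)=f(J)/\sqrt s$, this means that $f(J)^2\ip q{\diag J}\ge\varphi^2$ for all $J$. Replace $q$ by its average with the uniform vector. Then $q$ is positive, and
\begin{equation}\label{eq:q}
f(J)^2\ip q{\diag J}\ge\varphi^2/2\qquad\text{for all positive definite }J.
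\end{equation}

Let $Q$ be the diagonal matrix with diagonal $q$, and put $b_j=Q^{1/2}B_j$. Minimize $\sum_jp_j|b_j|_X$ over positive definite operators $X$ of trace $1$ on the span of the vectors $b_j$. The minimum $\Psi$ is attained, because the sum tends to infinity when an eigenvalue of $X$ tends to zero. Applying \eqref{eq:q} to $J=Q^{-1/2}(X\oplus\varepsilon I)Q^{-1/2}$ and letting $\varepsilon\to0$ shows that $\Psi\ge\varphi/\sqrt2$.

At the minimizer, put $w_j=|b_j|_X$. The Lagrange condition says that $\sum_j(p_j/w_j)b_jb_j^\top$ is a multiple of $X^2$. Multiplying by $X^{-1}$ and taking traces identifies the multiple:
\begin{equation}\label{eq:lagrange}
\sum_j\frac{p_j}{w_j}b_jb_j^\top=\Psi X^2.
\end{equation}

\paragraph{A large determinant.}
Let $\sigma_1\ge\sigma_2\ge\ldots$ be the eigenvalues of $X$, and put $h=1+\ln n$. There are at most $n$ eigenvalues and they sum to $1$, so $\sigma_r\ge1/(rh)$ for some $r$. Let the columns of $V\in\R^{m\times r}$ be orthonormal eigenvectors for $\sigma_1,\ldots,\sigma_r$, and let $\Sigma$ be the diagonal matrix of these eigenvalues. Put $a_j=\Psi^{-1/2}\Sigma^{-1}V^\top b_j\in\R^r$. By \eqref{eq:lagrange} and the definition of $w_j$,
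$$\sum_j\frac{p_j}{w_j}a_ja_j^\top=I,\qquad\|a_j\|_2\le\frac{w_j}{\sqrt{\Psi\sigma_r}}.$$

Below, $U$ ranges over sets of $r$ rows and $T$ over sets of $r$ columns. We write $p(U)=\prod_{j\in U}p_j$, and similarly $w(U)$ and $q(T)$. The Cauchy--Binet formula and Hadamard's inequality give
\begin{align*}
1=\sum_U\frac{p(U)}{w(U)}\big(\det(a_j)_{j\in U}\big)^2
&\le(\Psi\sigma_r)^{-r/2}\sum_Up(U)\,|\det(a_j)_{j\in U}|\\
&\le(\Psi\sigma_r^{3/2})^{-r}\sum_Up(U)\,|\det(B_UQ^{1/2}V)|.
\end{align*}
Let $Z=\max_T\sum_Up(U)|\det B_{U,T}|$. By Cauchy--Binet again, and then Cauchy--Schwarz,
$$\sum_Up(U)\,|\det(B_UQ^{1/2}V)|\le Z\sum_T\sqrt{q(T)}\,|\det V_T|\le\frac Z{\sqrt{r!}}.$$
Here we used $\sum_T(\det V_T)^2=1$ and $\sum_Tq(T)\le1/r!$. Combining the last two displays, we get
$$Z^{1/r}\ge\Psi\sigma_r^{3/2}\sqrt{r/e}\ge\frac{\Psi}{\sqrt e\,r\,h^{3/2}}.$$

\paragraph{From determinants to volume.}
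Take $T$ attaining $Z$. The zonotope $\sum_j[-p_jB_j|_T,\,p_jB_j|_T]$ has volume $2^rZ$, and its polar is the unit ball of $\|\cdot\|_{B,p}$ in $\R^T$. By the Blaschke--Santal\'o inequality, the product of their volumes is at most the squared volume of the Euclidean unit ball, which is at most $(2\pi e/r)^r$. See \citet{Schneider} for these facts. Therefore
$$\vlb_p(B)\ge\frac{rZ^{1/r}}{\pi e}\ge\frac{\varphi}{\sqrt2\,\pi(eh)^{3/2}}.$$
This proves the lemma. \qed

\section{Lower Bound in Theorem~\ref{thm:domains}}\label{sec:lower}

Put $c=\disc^k_>(\cC_1,\ldots,\cC_k)$. The instance with $k-1$ goods that everyone values at $1$ shows that $c\ge1/2$. As in \citet{MM}, our instance will contain several copies of each good. We choose the numbers of copies at random and use the following lemma, which adapts an argument of \citet*{GMR}.

\begin{lemma}\label{lem:cover}
Let $\|\cdot\|$ be a norm on $\R^d$ whose unit ball has volume $\nu^{-d}$, and let $\delta(x)=\min_{z\in\Z^d}\|z-x\|$. If $k\ge2$ and $s$ is uniform in $\{0,\ldots,k-1\}^d$, then $\E\,\delta(s/k)\ge\nu/4$.
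\end{lemma}
\begin{proof}
Let $\mu=\max_x\delta(x)$. The integer translates of the ball of radius $\mu$ cover $\R^d$, so $\mu\ge\nu$. Let $x_0$ maximize $\delta$ on $\Z^d/k$. Every point is within $\mu/k$ of this lattice, so $\mu\le\delta(x_0)+\mu/k$ and $\delta(x_0)\ge\nu/2$. Finally, $\delta(x_0)\le\delta(s/k)+\delta(x_0-s/k)$, and the two terms on the right have the same distribution.
\end{proof}

Fix $W_1,\ldots,W_k\ge1$. For each $i$, choose $B^i$ and $p^i$ as in the definition of $D_i(W_i)$, with $\disc_{p^i}(B^i)\ge D_i(W_i)/2$. Let $\pi^i$ be the vector of prices, and center the columns by putting
$$\bar B^i=B^i-\one(\pi^i)^\top/W_i.$$
Every column of $\bar B^i$ has price zero. Put $\nu_i=\vlb_{p^i}(\bar B^i)$.

\begin{claim}\label{cl:center}
We have $D_i(W_i)\le C(\nu_i\log^{3/2}(2n)+1)$.
\end{claim}
\begin{proof}
We drop the index $i$. The matrix $J'=(1-\varepsilon)\pi\pi^\top+\varepsilon I$ lies in $\cJ$ and satisfies $|\pi|_{J'}\le(1-\varepsilon)^{-1/2}$. For $\bar J\in\cJ$ and $J=(\bar J+J')/2$, we have $|B_j|_J\le\sqrt2\,(|\bar B_j|_{\bar J}+|\pi|_{J'}/W)$. Hence $\varphi_p(B)\le\sqrt2\,(\varphi_p(\bar B)+1)$. Now apply the first inequality of Lemma~\ref{lem:factor} to $B$ and the second to $\bar B$.
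\end{proof}

\subsection{Proof of the Lower Bound}
If $\nu_i>0$, keep only the columns of $\bar B^i$ in a set that attains $\vlb_{p^i}(\bar B^i)$. If $\nu_i=0$, keep none. Then append zero columns so that all the matrices $\bar B^i$ have the same number $r$ of columns.

There are $r$ types of goods. The valuations of group $i$ for these types are the columns of
$$\tfrac12\bar B^i+\tfrac1{2W_i}\one\one^\top.$$
Each such column is either $\one/(2W_i)$, or half a column $g$ of $B^i$ plus $(1-\pi^i_g)\one/(2W_i)$. In both cases it lies in $\cC_i$. Note that every group puts the price $1/2$ on every type.

Take $s_g$ copies of type $g$, where $s$ is uniform in $\{0,\ldots,k-1\}^r$, and choose a partition with error at most $c$. Let $z^i\in\Z^r$ count the goods of each type that group $i$ receives. Put
$$y^i=z^i-s/k,\qquad\beta_i=\ip{\one}{y^i}/(2W_i).$$
Since $\sum_iy^i=0$, we have $\sum_iW_i\beta_i=0$.

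Agent $j$ of group $i$ receives her share plus $\frac12\ip{\bar B^i_j}{y^i}+\beta_i$. So the numbers $\frac12\ip{\bar B^i_j}{y^i}$ are at least $-(c+\beta_i)$. Their $p^i$-weighted sum is zero. Hence $c+\beta_i\ge0$, and their weighted sum of absolute values is at most $2W_i(c+\beta_i)$. Summing over the groups gives
$$\sum_i\|y^i\|_{\bar B^i,p^i}\le4\sum_iW_i(c+\beta_i)=4c\sum_iW_i.$$
By Lemma~\ref{lem:cover}, applied on the columns kept for each group, the left side has expectation at least $\sum_i\nu_i/4$. Thus $\sum_i\nu_i\le16c\sum_iW_i$. Claim~\ref{cl:center} and $k\le\sum_iW_i$ now yield
$$\frac{\sum_iD_i(W_i)}{\sum_iW_i}\le C\big(16c\log^{3/2}(2n)+1\big)=O(c\log^{3/2}n).$$
Taking the supremum over the $W_i$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We reduce from the independent set problem. In our instance, an independent set gives a balanced weighting, while an edge gives a trade that harms nobody.

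Let $\Gamma$ be a graph on a set $V$ of $N\ge2$ vertices, with independence number $\alpha(\Gamma)$. Fix $\alpha\in[N]$. For $w,v\in V$, put
$$R_{wv}=\frac1\alpha+\begin{cases}-1&\text{if }w=v,\\1&\text{if }wv\text{ is an edge},\\0&\text{otherwise.}\end{cases}$$
For each $v\in V$ and $\gamma\in[N]$, create a {\em class} $(v,\gamma)$ of $N^7$ goods, so that $m=N^9$. Let $H$ consist of $m$ columns of a Hadamard matrix whose order is a power of two in $[m,2m)$. Put $\eta=1/(2\alpha N)$ and $\Delta=\eta N^4\ge N^2/2$.

For each $w\in V$, each row $h$ of $H$ and each sign, define a vector $a$ by
$$a_g=\frac\gamma NR_{wv}\pm\eta h_g\qquad\text{for }g\text{ in class }(v,\gamma).$$
Its entries lie in $[-2,3]$. The first group has one agent with valuation $(2\cdot\one+a)/5$ for each such $a$. The second group is one agent with valuation $\one$. Let $A$ be the matrix $A^1$ stacked on $-A^2$. It has $n=O(N^{10})$ rows.

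\begin{claim}\label{cl:yes}
If $\alpha(\Gamma)\ge\alpha$, then $\herdisc_>(A)\ge\Delta\sqrt\alpha/7$.
\end{claim}
\begin{proof}
Let $I$ be an independent set of size $\alpha$, and let $S$ consist of the $\alpha N^8$ goods of its vertices. Suppose that $\chi\in\{-1,1\}^S$ satisfies $A\chi\ge-c\one$. The second group forces $\ip\one\chi\le c$. So the first group forces $\ip a\chi\ge-7c$ for every $a$.

For $v\in I$ we have $\sum_{w\in I}R_{wv}=0$. Averaging over $w\in I$ therefore gives $\eta|\ip h\chi|\le7c$ for every $h$. The columns of $H$ are orthogonal, so some row has $|\ip h\chi|\ge\|\chi\|_2=N^4\sqrt\alpha$.
\end{proof}

\begin{claim}\label{cl:no}
We always have $\herdisc_>(A)=O\big(\Delta\sqrt{\alpha(\Gamma)\log N}\big)$.
\end{claim}
\begin{proof}
Fix $S$ and start from $y=0\in[-1,1]^S$. Call a good {\em floating} if $|y_g|<1$. Call a vertex {\em mixed} if at least two of its classes contain floating goods.

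Suppose that two adjacent vertices $u$ and $v$ are mixed. Choose floating goods $g,g'$ in different classes $(u,\gamma),(u,\gamma')$, and floating goods $f,f'$ in different classes $(v,\delta),(v,\delta')$. Put
$$b=\frac N{\gamma-\gamma'}(e_g-e_{g'})+\frac N{\delta-\delta'}(e_f-e_{f'}).$$
Then $\ip\one b=0$ and $\|b\|_1\le4N$. Since $uv$ is an edge, $R_{wu}+R_{wv}\ge2/\alpha$ for every $w$. Thus
$$\ip ab\ge R_{wu}+R_{wv}-4N\eta\ge0$$
for every $a$, and so $Ab\ge0$. Move $y$ in the direction $b$ until another coordinate reaches $\pm1$, and repeat.

When this process stops, $Ay\ge0$ and the mixed vertices form an independent set. So the set $F$ of floating goods has size at most $(\alpha(\Gamma)+1)N^8$.

Given any subset of $F$, pair up its goods within each class, leaving at most one good per class unpaired. Give opposite random signs to each pair and a random sign to each unpaired good. All class sums are at most $1$ in absolute value. By Hoeffding's inequality, some outcome also has inner product $O(\sqrt{|F|\log m})$, in absolute value, with every row of $H$. By Lemma~\ref{lem:lsv}, we can complete $y$ to a coloring $\chi$ such that $\chi-y$ obeys twice these bounds. There are $N^2$ classes, so
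$$\|A(\chi-y)\|_\infty=O\big(N^2+\eta\sqrt{|F|\log m}\big)=O\big(\Delta\sqrt{\alpha(\Gamma)\log N}\big).$$
Since $Ay\ge0$, the claim follows.
\end{proof}

By Claims~\ref{cl:yes} and~\ref{cl:no}, the values of $\herdisc_>(A)$ in the cases $\alpha(\Gamma)\ge\alpha$ and $\alpha(\Gamma)\le\alpha/\sqrt N$ differ by a factor $\Omega(N^{1/4}/\sqrt{\log N})$. Since $(n+m)^{1/50}=O(N^{1/5})$, an algorithm as in Theorem~\ref{thm:hard} would distinguish these cases for large $N$. Running it for every $\alpha\in[N]$ would approximate $\alpha(\Gamma)$ within a factor $\sqrt N$. This is NP-hard, as is approximation within $N^{1-\varepsilon}$ for every $\varepsilon>0$ \citep{Zuckerman}. \qed

\begin{thebibliography}{99}
\small

\bibitem[Amaldi and Kann(1995)]{AK}
E.~Amaldi and V.~Kann. The complexity and approximability of finding maximum feasible subsystems of linear relations. {\em Theoret. Comput. Sci.} 147, 1995.

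\bibitem[Ball(1991)]{Ball}
K.~Ball. Volume ratios and a reverse isoperimetric inequality. {\em J. London Math. Soc.} 44, 1991.

\bibitem[Bansal(2010)]{Bansal}
N.~Bansal. Constructive algorithms for discrepancy minimization. In {\em FOCS}, 2010.

\bibitem[Bansal et~al.(2019)Bansal, Dadush, Garg, and Lovett]{BDGL}
N.~Bansal, D.~Dadush, S.~Garg, and S.~Lovett. The Gram--Schmidt walk: a cure for the Banaszczyk blues. {\em Theory of Computing} 15(21), 2019.

\bibitem[Bansal and Nikolov(2026)]{BN}
N.~Bansal and A.~Nikolov. Discrepancy theory: an algorithmic and geometric perspective. arXiv:2608.00140, 2026.

\bibitem[Caragiannis et~al.(2025)Caragiannis, Larsen, and Shyam]{CLS}
I.~Caragiannis, K.~G. Larsen, and S.~Shyam. A new lower bound for multi-color discrepancy with applications to fair division. In {\em SAGT}, 2025.

\bibitem[Dadush et~al.(2019)Dadush, Garg, Lovett, and Nikolov]{DGLN}
D.~Dadush, S.~Garg, S.~Lovett, and A.~Nikolov. Towards a constructive version of Banaszczyk's vector balancing theorem. {\em Theory of Computing} 15(15), 2019.

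\bibitem[Dadush et~al.(2018)Dadush, Nikolov, Talwar, and Tomczak-Jaegermann]{DNTT}
D.~Dadush, A.~Nikolov, K.~Talwar, and N.~Tomczak-Jaegermann. Balancing vectors in any norm. In {\em FOCS}, 2018.

\bibitem[Doerr and Srivastav(2003)]{DS}
B.~Doerr and A.~Srivastav. Multicolour discrepancies. {\em Combin. Probab. Comput.} 12, 2003.

\bibitem[Dupr\'e la Tour(2026)]{Dupre}
M.~Dupr\'e la Tour. Bad news for couples: bounds for fair division of indivisible items among groups. arXiv:2601.01012, 2026.

\bibitem[Eldan and Singh(2018)]{ES}
R.~Eldan and M.~Singh. Efficient algorithms for discrepancy minimization in convex sets. {\em Random Structures Algorithms} 53, 2018.

\bibitem[Guo et~al.(2026)Guo, Fang, and Lu]{GFL}
S.~Guo, E.~X. Fang, and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.

\bibitem[Guruswami et~al.(2005)Guruswami, Micciancio, and Regev]{GMR}
V.~Guruswami, D.~Micciancio, and O.~Regev. The complexity of the covering radius problem. {\em Comput. Complexity} 14, 2005.

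\bibitem[John(1948)]{John}
F.~John. Extremum problems with inequalities as subsidiary conditions. In {\em Studies and Essays Presented to R.~Courant}, Interscience, 1948.

\bibitem[Lov\'asz et~al.(1986)Lov\'asz, Spencer, and Vesztergombi]{LSV}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. {\em European J. Combin.} 7, 1986.

\bibitem[Manurangsi and Meka(2026)]{MM}
P.~Manurangsi and R.~Meka. Tight lower bound for multicolor discrepancy. In {\em SOSA}, 2026.

\bibitem[Manurangsi and Suksompong(2022)]{MS}
P.~Manurangsi and W.~Suksompong. Almost envy-freeness for groups: improved bounds via discrepancy theory. {\em Theoret. Comput. Sci.} 930, 2022.

\bibitem[Matou\v{s}ek et~al.(2020)Matou\v{s}ek, Nikolov, and Talwar]{MNT}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar. Factorization norms and hereditary discrepancy. {\em Int. Math. Res. Not.}, 2020.

\bibitem[Newman et~al.(2012)Newman, Neiman, and Nikolov]{NNN}
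A.~Newman, O.~Neiman, and A.~Nikolov. Beck's three permutations conjecture: a counterexample and some consequences. In {\em FOCS}, 2012.

\bibitem[Reis and Rothvoss(2023)]{RR}
V.~Reis and T.~Rothvoss. The subspace flatness conjecture and faster integer programming. In {\em FOCS}, 2023.

\bibitem[Rothvoss(2017)]{Rothvoss}
T.~Rothvoss. Constructive discrepancy minimization for convex sets. {\em SIAM J. Comput.} 46, 2017.

\bibitem[Rudelson and Vershynin(2006)]{RV}
M.~Rudelson and R.~Vershynin. Combinatorics of random processes and sections of convex bodies. {\em Ann. of Math.} 164, 2006.

\bibitem[Sauer(1972)]{Sauer}
N.~Sauer. On the density of families of sets. {\em J. Combin. Theory Ser. A} 13, 1972.

\bibitem[Schneider(2014)]{Schneider}
R.~Schneider. {\em Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem[Shekhovtsov et~al.(2026)Shekhovtsov, Sokolov, Cherniavskii, and Kupavskii]{SSCK}
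A.~Shekhovtsov, G.~Sokolov, M.~Cherniavskii, and A.~Kupavskii. Nearly tight bounds for proportional group fair divisions and one-sided discrepancy. arXiv:2609.03682, 2026.

\bibitem[Shelah(1972)]{Shelah}
S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. {\em Pacific J. Math.} 41, 1972.

\bibitem[Sion(1958)]{Sion}
M.~Sion. On general minimax theorems. {\em Pacific J. Math.} 8, 1958.

\bibitem[Zuckerman(2007)]{Zuckerman}
D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. {\em Theory of Computing} 3, 2007.

\end{thebibliography}
\end{document}
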